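\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\dent}{\mathsf h}\newcommand{\one}{\mathbf 1}
\newcommand{\Dbar}{\overline\Delta}

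\title[The smallest dimension of a Bernoulli convolution]{The dimension of
Bernoulli convolutions is smallest exactly at the tribonacci number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 11R06, 42A85, 94A17}
\keywords{Bernoulli convolutions, Garsia entropy, tribonacci number,
bounded-height polynomials, exact overlaps, Fisher information}

\begin{document}
\begin{abstract}
Let $d(\beta)$ be the Hausdorff dimension of the Bernoulli convolution with
base $\beta\in(1,2)$. A computation of Feng and Feng confines the minimum of
$d$ to within $10^{-8}$ of the tribonacci number $\rho$. We prove that the
minimum is attained at $\rho$ and nowhere else. The best uniform lower bound
for the dimension is therefore $d(\rho)=0.980409\ldots$, and this value is
isolated among all values of $d$. The reason is a discontinuity:
$d(\beta)>0.9806$ whenever $0<|\beta-\rho|\le10^{-8}$. Every base with
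$d(\beta)<1$ is likewise a strict local minimum, with an upward jump bounded
below in terms of $1-d(\beta)$ alone. Consequently, for each
$\varepsilon>0$, the bases with $d(\beta)\le1-\varepsilon$ form a compact
set of finite Cantor--Bendixson rank. The proofs show that an exact overlap
which splits under a perturbation releases a definite amount of
information, however small the perturbation is.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The Bernoulli convolution with base $\beta\in(1,2)$ has dimension one for
all but countably many $\beta$. The exceptions are roots of polynomials with
coefficients $0,\pm1$, and they include the Pisot numbers in this interval.
How small can the dimension be? We prove that it is smallest at the
tribonacci number $\rho=1.839286755\ldots$, the real root of
$x^3-x^2-x-1$, and strictly larger at every other base.

Uniform lower bounds have been approaching the tribonacci value since 2010.
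Hare and Sidorov obtained $0.81$ for Pisot bases and later $0.82$ for
algebraic bases~\cite{HS10,HS18}. Kleptsyn, Pollicott and Vytnova reached
$0.96399$ for all bases~\cite{KPV22}. Feng and Feng reached $0.9804085$, and
showed that the minimum is attained within $10^{-8}$ of
$\rho$~\cite{FF22}. This last interval contains infinitely many exceptional
bases, and their computation leaves open which one is extremal.
Theorem~\ref{thm:window} below treats all of them at once.

Let $\xi_1,\xi_2,\ldots$ be independent and uniform on $\{0,1\}$. For
$1<\beta\le2$ put
\[
 X_\beta=\sum_{j\ge1}\xi_j\beta^{-j},\qquad
 \nu_\beta=\text{the law of }X_\beta,\qquad
 d(\beta)=\dim_H\nu_\beta .
\]
Logarithms are natural unless a base is indicated, and $H$ denotes Shannon
entropy. The \emph{Garsia entropy} of $\beta$ is
$h_\beta=\lim_{N}N^{-1}H\bigl(\sum_{j\le N}\xi_j\beta^{-j}\bigr)$.

\begin{maintheorem}[The minimum]\label{thm:minimum}
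For every $\beta\in(1,2)$,
\[
 d(\beta)\ge d(\rho)=0.980409\ldots,
\]
with equality only for $\beta=\rho$. Moreover
$\inf_{\beta\ne\rho}d(\beta)>d(\rho)$.
\end{maintheorem}

Since $h_\beta\ge d(\beta)\log\beta$, with equality at $\rho$, the
tribonacci number is also the unique minimizer of $h_\beta/\log\beta$.
Away from $\rho$, Theorem~\ref{thm:minimum} rests on the computer-assisted
estimate of Feng and Feng. Near $\rho$ it follows from our second result,
which is proved by hand.

\begin{maintheorem}[The tribonacci window]\label{thm:window}
If $0<|\beta-\rho|\le10^{-8}$, then $d(\beta)>0.9806$.
\end{maintheorem}

Thus the dimension rises by a fixed amount as soon as the base leaves
$\rho$. The same happens at every exceptional base, and the size of the
rise does not depend on the degree of the base or on the length of its
shortest relation.

\begin{maintheorem}[Uniform jumps]\label{thm:jump}
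For every $\varepsilon>0$ there is $\eta>0$ such that
\[
 \liminf_{\beta\to\beta_0,\ \beta\ne\beta_0}d(\beta)\ge d(\beta_0)+\eta
\]
for every $\beta_0\in(1,2)$ with $d(\beta_0)\le1-\varepsilon$.
\end{maintheorem}

Write $\mathcal E_\varepsilon=\{\beta\in(1,2):d(\beta)\le1-\varepsilon\}$.
This set is compact by Lemma~\ref{lem:compact}.

\begin{corollary}[Finite rank]\label{cor:rank}
For each $\varepsilon>0$, some finite iterated derived set of
$\mathcal E_\varepsilon$ is empty. Every base with $d(\beta)<1$, in
particular every Pisot number in $(1,2)$, is a strict local minimum and a
point of discontinuity of $d$.
\end{corollary}
\begin{proof}
Take $\eta$ from Theorem~\ref{thm:jump}. For $j\ge0$, an accumulation point
$\beta_0$ of $\mathcal E_{\varepsilon+j\eta}$ lies in
$\mathcal E_\varepsilon$, so $d(\beta_0)+\eta\le1-\varepsilon-j\eta$. By
induction the $j$th derived set of $\mathcal E_\varepsilon$ is contained in
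$\mathcal E_{\varepsilon+j\eta}$, which is empty for $j>1/\eta$. The second
assertion is immediate from the theorem; Pisot numbers have $d(\beta)<1$
by~\cite{Garsia63} and Theorem~\ref{thm:known}(ii).
\end{proof}

\subsection{The splitting mechanism}
The dimension is determined by how much $X_\beta$ reveals about its first
digit:
\begin{equation}\label{eq:feng-hu}
 d(\beta)\log\beta=\log2-H(\xi_1\mid X_\beta).
\end{equation}
At $\beta=\rho$ the words $1000$ and $0111$ have the same value. No
observation of $X_\rho$ can distinguish them, and this accounts for most of
the conditional entropy in~\eqref{eq:feng-hu}. At a nearby base the two
values differ by a small multiple of
\[
 \theta=\beta^3-\beta^2-\beta-1 .
\]
An observation at a fixed resolution does not see this difference. A
lower bound obtained from a fixed finite partition into intervals is
therefore continuous at $\rho$, and cannot prove that $\rho$ is a minimum.

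We let the resolution depend on $\theta$. Because $\rho$ is a Pisot number,
$\nu_\rho$ has Fourier coefficients of modulus about $0.1$ along a
geometric sequence of frequencies. One of these frequencies is close to
$1/(2|\theta|)$, and its coefficient survives the perturbation of the base.
A shift by $\theta$ nearly reverses the sign of the corresponding
oscillation. A single cosine thus distinguishes the two words with an
advantage that does not tend to zero with $\theta$.

At a general exceptional base $\beta_0$ we use the dimension deficit in
place of a Fourier coefficient. The deficit forces the Gaussian smoothings
of $\nu_\beta$ to have large Fisher information at every scale, so that
small shifts can be detected at every scale. The words of length $N$ that
coincide at $\beta_0$ carry entropy proportional to $N$. After a
perturbation, a fixed share of this entropy appears within $O(N)$
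consecutive dyadic scales, where it increases the dimension.

\subsection{Context}
Erd\H os proved that $\nu_\beta$ is singular at Pisot bases~\cite{Erdos39},
and Garsia proved the strict entropy inequality there~\cite{Garsia63}.
Alexander and Zagier computed the entropy at the golden ratio~\cite{AZ91},
and Grabner, Kirschenhofer and Tichy computed it at the multinacci numbers,
including $\rho$~\cite{GKT02}. Hochman~\cite{Hochman14} and
Varj\'u~\cite{Varju19} expressed $d(\beta)$ through $h_\beta$ at every base;
the corresponding formula is now available for all self-similar measures on
the line~\cite{OpenAI26}. Lower semicontinuity of $d$ follows from the
methods of Hochman and Shmerkin~\cite{HoSh12}. Together these results show
that $\mathcal E_\varepsilon$ is closed and countable, but they do not give
a strict inequality at its points.

Our starting point was Espigul\'e's study of the roots and double zeros of
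bounded-height polynomials~\cite{Esp26}, which continues that of Shmerkin
and Solomyak~\cite{SS06}. Double zeros are studied because they obstruct
the transversality method for Bernoulli convolutions~\cite{Sol95}, and
\cite{Esp26} points to the uniform bound of~\cite{KPV22} as a precedent for
its own computations. Here multiple zeros only change the rate at which an
overlap splits, and we pass to the first derivative that carries entropy.
The number $\rho$ also appears in~\cite{Esp26}, where $1/\rho$ is the
endpoint of the interval of double zeros at height two. We know of no
implication between the two extremal properties.

Several of our tools are borrowed. Bounding~\eqref{eq:feng-hu} with a finite
partition is the method of~\cite{FF22}. The recursion for the overlap at
$\rho$ is that of~\cite{AZ91,GKT02}, and the frequencies are Erd\H os's.
Gaussian smoothing and monotonicity of entropy along scales are used as
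in~\cite{BV19,BV20}. Proposition~\ref{prop:growth} is a form of the
entropy-growth theorems of Hochman~\cite{Hochman14} and
Varj\'u~\cite{Varju19b}, expressed through conditional variances as in the
work of Kittle and Kogler~\cite{KK25}; we include a short proof. What we add
is the use of these tools at the scale where an overlap splits.

\subsection{Organization of the proofs}
Section~\ref{sec:foundations} states the published results that we use and
expresses $1-d(\beta)$ through Fisher information.
Sections~\ref{sec:jumps} and~\ref{sec:window} are independent of each other.
\begin{center}\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Conclusion & Main argument & Published input\\
\midrule
Theorem~\ref{thm:jump} & Section~\ref{sec:jumps}: entropy released by the
first splitting derivative & Theorem~\ref{thm:known}(i)--(iii)\\[2pt]
Theorem~\ref{thm:window} & Section~\ref{sec:window}: seven intervals and one
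frequency & Theorem~\ref{thm:known}(i)\\[2pt]
Theorem~\ref{thm:minimum} & Section~\ref{sec:minimum}: reduction to the
window & Theorem~\ref{thm:known}(i), (ii), (iv), (v)\\
\bottomrule
\end{tabularx}
\end{center}

\section{Dimension and Fisher information}\label{sec:foundations}

\subsection{Published inputs}
Write $\mathrm M(\beta)$ for the Mahler measure of the minimal polynomial of
$\beta$ over $\Z$.

\begin{theorem}\label{thm:known}
Let $1<\beta<2$.
\begin{enumerate}
\item \textup{\cite[Theorem~2.8]{FH09}} The measure $\nu_\beta$ is exact
dimensional, so $d(\beta)$ is also its entropy dimension, and
\eqref{eq:feng-hu} holds.
\item \textup{\cite{Hochman14,Varju19}} If $\beta$ is transcendental, then
$d(\beta)=1$. If $\beta$ is algebraic, then
$d(\beta)=\min\{1,h_\beta/\log\beta\}$.
\item \textup{\cite[Theorem~9]{Varju19}, based on~\cite{BV20}} For each
$h<\log2$ there is $M_0$ such that every algebraic $\beta$ with
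$h_\beta\le h$ has $\mathrm M(\beta)\le M_0$.
\item \textup{\cite{GKT02}} One has $d(\rho)=0.980409\ldots$.
\item \textup{\cite[Theorem~1.1]{FF22}} If $\sqrt2<\beta<2$ and
$|\beta-\rho|\ge10^{-8}$, then $d(\beta)>d(\rho)$.
\end{enumerate}
\end{theorem}

\subsection{The deficit at a given scale}
Let $Z$ be a standard Gaussian variable, independent of all other
variables, and let $\dent$ denote differential entropy. For a variable $X$
of finite variance and $r>0$, let $f$ be the density of $X+rZ$ and put
\[
 \Delta_X(r)=r^2\int\frac{f'^2}{f}
 =\E\bigl[(\E[Z\mid X+rZ])^2\bigr]\in[0,1].
\]
This is the Fisher information of $X+rZ$, normalized so that
$\Delta_{cX+t}(|c|r)=\Delta_X(r)$ for $c\ne0$. We use three standard
properties; see~\cite[Chapter~17]{CT06} for background.

First, Fisher information is a convex function of the density. Let $Y$ be
independent of $X$, and let $Y_{\mathcal G}$ have the conditional law of $Y$
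on an atom of a finite partition $\mathcal G$. Averaging over the atoms,
\begin{equation}\label{eq:convexity}
 \Delta_{X+Y}(r)\le\E\,\Delta_{X+Y_{\mathcal G}}(r)\le\Delta_X(r).
\end{equation}
A Gaussian choice of $Y$ shows that $\Delta_X(r)/r^2$ is nonincreasing in
$r$. Second, de Bruijn's identity reads
\begin{equation}\label{eq:debruijn}
 \dent(X+r'Z)-\dent(X+rZ)=\int_r^{r'}\Delta_X(s)\,\frac{ds}s .
\end{equation}
Third, for fixed $r$, the number $\Delta_X(r)$ is continuous under weak
convergence of the law of $X$. Indeed, $f$ and $f'$ then converge pointwise.
By Cauchy--Schwarz, $r^2f'^2/f$ is at most the convolution of the law of $X$
with $(x/r)^2$ times the density of $rZ$. These majorants converge pointwise
and, like their limit, have integral one, so the generalized dominated
convergence theorem applies.

Abbreviate $\Delta_{X_\beta}$ to $\Delta_\beta$, and define its average over
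one period by
\[
 \Dbar_\beta(r)=\frac1{\log\beta}\int_{r/\beta}^{r}\Delta_\beta(s)\,\frac{ds}s .
\]
For fixed $r$, this is a continuous function of $\beta\in(1,2]$.

\begin{lemma}[The deficit is present at every scale]\label{lem:deficit}
For $1<\beta\le2$, the function $\Dbar_\beta$ is nondecreasing, and
\begin{equation}\label{eq:deficit}
 1-d(\beta)=\lim_{r\to0}\Dbar_\beta(r)=\inf_{r>0}\Dbar_\beta(r).
\end{equation}
Moreover $\Delta_\beta(r)\ge(1-d(\beta))/4$ for every $r>0$.
\end{lemma}
\begin{proof}
The variable $\beta X_\beta$ is the sum of $\xi_1$ and an independent copy
of $X_\beta$. Hence $\Delta_\beta(s/\beta)\le\Delta_\beta(s)$
by~\eqref{eq:convexity}, which proves monotonicity. Up to a bounded error,
$\dent(X_\beta+rZ)-\log r$ is the entropy of $\nu_\beta$ on the partition
into intervals of length $r$. Thus~\eqref{eq:debruijn} gives
\begin{equation}\label{eq:cesaro}
 \int_r^1\Delta_\beta(s)\,\frac{ds}s
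 =\bigl(1-d(\beta)+o(1)\bigr)\log\frac1r\qquad(r\to0),
\end{equation}
and~\eqref{eq:deficit} follows. Finally,
$\Delta_\beta(s)\le4\Delta_\beta(r)$ for $r\le s\le2r$, so
$1-d(\beta)\le\Dbar_\beta(\beta r)\le4\Delta_\beta(r)$.
\end{proof}

We also record three known consequences.

\begin{lemma}\label{lem:compact}
The function $d$ is lower semicontinuous on $(1,2]$, each
$\mathcal E_\varepsilon$ is a compact subset of $(1,2)$, and
$d(\beta)\ge d(\beta^2)$ for $1<\beta\le\sqrt2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:deficit}, $d$ is a supremum of continuous functions. Since
$d(2)=1$, it follows that $d(\beta)\to1$ as $\beta\to2$. As $\beta\to1$, the
variable $X_\beta$, centred and divided by its standard deviation
$\sigma_\beta$, converges weakly to a standard Gaussian. Hence
$\Delta_\beta(r\sigma_\beta)\to r^2/(1+r^2)$ for each $r>0$, and
Lemma~\ref{lem:deficit} gives $d(\beta)\to1$. This proves compactness.
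The digits of even index contribute an independent summand to $X_\beta$
with the law of $X_{\beta^2}$. The last assertion follows
from~\eqref{eq:convexity} and~\eqref{eq:cesaro}.
\end{proof}

\section{Splitting exact overlaps}\label{sec:jumps}

We first estimate how much $\Delta_X$ decreases when an independent variable
$Y$ is added to $X$. We then let $Y$ range over the values of words that
coincide at an exceptional base. In the next two statements $Y$ is finitely
valued and independent of $X$, and
\[
 0<\alpha\le1,\qquad K=4/\sqrt\alpha,\qquad
 \Delta_X(r)\ge\alpha\quad\text{for all }r>0 .
\]

\subsection{Detecting small shifts}

\begin{lemma}[One scale]\label{lem:one-scale}
If $Y$ takes its values in an interval of length $\ell$, then
\[
 \int_{K\ell}^{K^2\ell}\bigl(\Delta_X(r)-\Delta_{X+Y}(r)\bigr)\frac{dr}r
 \ge\frac{\alpha^2}{512}\cdot\frac{\Var Y}{\ell^2}.
\]
\end{lemma}
\begin{proof}
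Rescale so that $K\ell=1$, that is, $\ell=\sqrt\alpha/4$. Let
\[
 I(r)=\dent(X+Y+rZ)-\dent(X+rZ)
\]
be the mutual information of $Y$ and $X+Y+rZ$. By~\eqref{eq:debruijn} the
integral equals $I(1)-I(K)$. Data processing and the maximum-entropy
property of the Gaussian give
\[
 I(K)\le\tfrac12\log\Bigl(1+\frac{\Var Y}{K^2}\Bigr)\le\frac\alpha{32}\Var Y .
\]

Let $f$ be the density of $X+Z$ and $g=\sqrt f$. Then
$\|g'\|_2=\frac12\Delta_X(1)^{1/2}\ge\sqrt\alpha/2$. The functions $f'/f$ and
$f''/f$ are the conditional expectations of $-Z$ and $Z^2-1$ given $X+Z$.
Since $g''=g\bigl(f''/(2f)-f'^2/(4f^2)\bigr)$, Jensen's inequality gives
$\|g''\|_2\le\sqrt2/2+\sqrt3/4<2$. Put $g_y=g(\cdot-y)$. By Taylor's formula
in $L^2$,
\[
 \|g_t-g\|_2\ge\tfrac12\sqrt\alpha\,|t|-t^2\ge\tfrac14\sqrt\alpha\,|t|
 \qquad(|t|\le\ell).
\]
Now $I(1)$ is the expected relative entropy of $g_Y^2$ with respect to the
density $G^2$ of $X+Y+Z$, where $G\ge0$. Relative entropy dominates the
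squared $L^2$ distance between square roots. With $Y'$ an independent copy
of $Y$, we obtain
\[
 I(1)\ge\E\|g_Y-G\|_2^2\ge\tfrac12\E\|g_Y-g_{Y'}\|_2^2
 \ge\frac\alpha{16}\Var Y .
\]
Hence $I(1)-I(K)\ge\alpha\Var Y/32$. This is the assertion, as
$\ell^2=\alpha/16$.
\end{proof}

\begin{proposition}[Many scales]\label{prop:growth}
Let $Y$ take its values in a half-open interval of length $\ell$, and let
$\mathcal D_j$ be the partition of this interval into $2^j$ equal half-open
cells. For positive integers $m,L$ with $2^L\ge K$,
\[
 \int_0^{K^2\ell}\bigl(\Delta_X(r)-\Delta_{X+Y}(r)\bigr)\frac{dr}r
 \ge\frac{\alpha^2}{4^{L+5}}\bigl(H(Y;\mathcal D_{mL})-2m\bigr),
\]
where $H(Y;\mathcal D_j)$ is the entropy of the cell containing $Y$.
\end{proposition}
\begin{proof}
For $0\le i<m$ put $\ell_i=2^{-iL}\ell$ and
$v_i=\ell_i^{-2}\,\E\Var(Y\mid\mathcal D_{iL})$. The intervals
$(K\ell_i,K^2\ell_i)$ are disjoint, and the integrand is nonnegative. On the
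$i$th interval, condition on $\mathcal D_{iL}$ by~\eqref{eq:convexity} and
apply Lemma~\ref{lem:one-scale} in each cell. This shows that the integral
is at least $\alpha^2\sum_iv_i/512$.

An integer-valued variable of variance $s^2$ has entropy at most
$\frac12\log\bigl(2\pi e(s^2+\frac1{12})\bigr)$. Consider a cell of
$\mathcal D_{iL}$ on which $Y$ has conditional variance $v\ell_i^2$. The
index of the subcell of $\mathcal D_{(i+1)L}$ containing $Y$ has conditional
variance at most $2\cdot4^Lv+\frac12$. Its conditional entropy is therefore
at most $2+2\cdot4^Lv$. The chain rule gives
\[
 H(Y;\mathcal D_{mL})\le2m+2\cdot4^L\sum_{i<m}v_i ,
\]
and the proposition follows.
\end{proof}

\subsection{The first splitting derivative}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We may assume that $\mathcal E_\varepsilon$ is nonempty. By
Lemma~\ref{lem:compact} it lies in an interval
$[\beta_1,\beta_2]\subset(1,2)$.

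\emph{Constants depending only on $\varepsilon$.}
Put $\kappa=\log(2/\beta_2)>0$. By Theorem~\ref{thm:known}(ii), every
$\beta_0\in\mathcal E_\varepsilon$ is algebraic and satisfies
\begin{equation}\label{eq:entropy-drop}
 h_{\beta_0}\le\log\beta_0\le\log2-\kappa .
\end{equation}
Theorem~\ref{thm:known}(iii) then gives $\mathrm M(\beta_0)\le M_0$ for some
$M_0=M_0(\varepsilon)\ge1$.

There is $k_0\ge1$ such that no nonzero polynomial with coefficients
$0,\pm1$ has a zero of order greater than $k_0$ in $(0,1/\beta_1]$. To see
this, remove the largest power of the variable. The resulting polynomial
has modulus $1$ at the origin and modulus at most $1/(1-s)$ on the circle of
radius $s=\beta_1^{-1/2}$, so Jensen's formula bounds the order. Put
\[
 c_1=\frac\kappa{2k_0},\qquad C_0=(1-1/\beta_1)^{-k_0-1},\qquad
 \alpha=\frac\varepsilon8,\qquad K=\frac4{\sqrt\alpha},
\]
and fix an integer $L\ge8\log_2(2M_0)/c_1$ with $2^L\ge K$. Finally put
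$c_2=\alpha^2c_1/(2\cdot4^{L+5})$.

\emph{Choice of a derivative.}
Fix $\beta_0\in\mathcal E_\varepsilon$ and write $\lambda_0=1/\beta_0$. For a
large integer $N$, depending on $\beta_0$, put
\[
 P(z)=\sum_{j=1}^N\xi_jz^j,\qquad Q_k=\frac{P^{(k)}(\lambda_0)}{k!}.
\]
By~\eqref{eq:entropy-drop}, $H(Q_0)\le N(\log2-\kappa/2)$ when $N$ is large.
By the choice of $k_0$, the vector $(Q_0,\ldots,Q_{k_0})$ determines
$\xi_1,\ldots,\xi_N$, so its entropy is $N\log2$. Hence some
$k\in\{1,\ldots,k_0\}$ satisfies
\begin{equation}\label{eq:jet-entropy}
 H(Q_k\mid\mathcal G)\ge c_1N,
\end{equation}
where $\mathcal G$ is the partition determined by $Q_0,\ldots,Q_{k-1}$.

We have $0\le Q_k\le(1-\lambda_0)^{-k-1}\le C_0$. The difference of two
values of $Q_k$ is the value at $\lambda_0$ of an integer polynomial of
degree at most $N$ whose coefficients have absolute sum at most
$(N+1)^{k+1}$. If it is nonzero, Liouville's inequality bounds its modulus
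below by
\[
 (N+1)^{-(k+1)\deg\beta_0}M_0^{-N}\ge(2M_0)^{-N},
\]
again for large $N$. Put
$m=\bigl\lceil L^{-1}\log_2\bigl(4C_0(2M_0)^N\bigr)\bigr\rceil$. The choice
of $L$ gives $2m\le c_1N/2$ for large $N$. Fix $N$ with all these
properties.

\emph{Perturbation.}
Let $1/\beta=\lambda_0+t$ with $t\ne0$ small. If
$d(\beta)>1-\varepsilon/2$, then $d(\beta)\ge d(\beta_0)+\varepsilon/2$.
Suppose therefore that $d(\beta)\le1-\varepsilon/2$. Write $X_\beta=X+Y$,
where
\[
 X=\sum_{j>N}\xi_j\beta^{-j},\qquad
 Y=P(\lambda_0+t)=\sum_{i<k}Q_it^i+t^k\bigl(Q_k+O_N(t)\bigr).
\]
Then $\Delta_X(r)=\Delta_\beta(\beta^Nr)\ge\alpha$ for all $r$, by
Lemma~\ref{lem:deficit}.

On each atom of $\mathcal G$, and for small $t$, the variable $Y$ lies in a
half-open interval of length $\ell=2C_0|t|^k$. Outcomes in the atom with
different values of $Q_k$ give values of $Y$ that are more than
$\frac12(2M_0)^{-N}|t|^k\ge2^{-mL}\ell$ apart. Thus the cell of
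$\mathcal D_{mL}$ containing $Y$ determines $Q_k$. Apply
Proposition~\ref{prop:growth} on each atom and average, using
\eqref{eq:convexity} and~\eqref{eq:jet-entropy}. With $r_1=K^2\ell$ this
gives
\begin{equation}\label{eq:gain}
 \int_0^{r_1}\bigl(\Delta_\beta(\beta^Nr)-\Delta_\beta(r)\bigr)\frac{dr}r
 \ge c_2N .
\end{equation}

The integral telescopes. For $0<u<r_1$, its part over $[u,r_1]$ equals
\[
 \int_{r_1}^{\beta^Nr_1}\Delta_\beta(r)\frac{dr}r
 -\int_u^{\beta^Nu}\Delta_\beta(r)\frac{dr}r
 \le N\log\beta\,\Bigl(\Dbar_\beta(\beta^Nr_1)-\bigl(1-d(\beta)\bigr)\Bigr),
\]
by Lemma~\ref{lem:deficit}. Fix $r_0>0$. For small $t$ we have
$\beta^Nr_1\le r_0$. As $\log\beta<1$, inequality~\eqref{eq:gain} yields
\[
 d(\beta)\ge1-\Dbar_\beta(r_0)+c_2 .
\]
Let $t\to0$, using continuity of $\Dbar_\beta(r_0)$ in $\beta$, and then let
$r_0\to0$, using~\eqref{eq:deficit}. The theorem follows with
$\eta=\min\{\varepsilon/2,c_2\}$.
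\end{proof}

\section{The tribonacci window}\label{sec:window}

Theorem~\ref{thm:jump} does not specify a neighbourhood of $\rho$ on which
the jump has taken effect. We now obtain an explicit one. Throughout this
section,
\[
 \chi(x)=x^3-x^2-x-1,\qquad \beta=\rho+\delta,\qquad
 0<|\delta|\le10^{-8},\qquad \theta=\chi(\beta).
\]
Since $\chi'(\rho)=5.470353\ldots$, we have
\begin{equation}\label{eq:coupling}
 5.4703\,|\delta|\le|\theta|\le5.4704\,|\delta|,\qquad
 |X_\beta-X_\rho|\le\sum_{j\ge1}|\beta^{-j}-\rho^{-j}|\le1.42\,|\delta| .
\end{equation}
Here $X_\beta$ and $X_\rho$ are formed with the same digits. Write
$\nu=\nu_\rho$ and
\[
 \tau=\rho^{-3}=2-\rho,\qquad R=\frac1{\rho-1}=1.1914\ldots,\qquad
 a=R-1=\tau R,\qquad J=[a,1].
\]
The measure $\nu$ is supported on $[0,R]$ and is symmetric about $R/2$.

\subsection{The overlap at the tribonacci number}

\begin{lemma}[Short intervals]\label{lem:short}
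For $k\ge1$, every interval of length less than $\rho^{-3k-1}$ has
$\nu$-measure at most $4^{-k}$.
\end{lemma}
\begin{proof}
Condition on all digits except the pairs $(\xi_{3i-2},\xi_{3i-1})$,
$1\le i\le k$. The $i$th pair contributes $\tau^{i-1}$ times an element of
$\{0,\rho^{-2},\rho^{-1},\rho^{-1}+\rho^{-2}\}$. This set has least gap
$\rho^{-1}-\rho^{-2}$ and diameter $1-\tau$. Two choices that first differ
in the $i$th pair therefore give values at distance at least
\[
 \tau^{i-1}(\rho^{-1}-\rho^{-2}-\tau)=\tau^{i-1}\rho^{-4}\ge\rho^{-3k-1}.
\]
So the interval contains at most one of $4^k$ equally likely values.
\end{proof}

In particular $\nu$ has no atoms. For a Borel set $B$ put
\[
 \mu_0(B)=\nu(B)+\nu(B+1),\qquad \mu_1(B)=\nu(B)+\nu(B-1).
\]

\begin{lemma}[Seven intervals]\label{lem:masses}
One has $\nu(J)=5/7$. The measures $\mu_0$ and $\mu_1$ take the following
values; the last row lists $p_*=\mu_0/(\mu_0+\mu_1)$.
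\[
\begin{array}{c|ccccccc}
 &[0,\tau a]&[\tau a,\tau]&[\tau,a]&J&[1,R-\tau]&[R-\tau,R-\tau a]&[R-\tau a,R]\\ \hline
 56\mu_0&3&10&3&40&2&5&1\\
 56\mu_1&1&5&2&40&3&10&3\\
 p_*&3/4&2/3&3/5&1/2&2/5&1/3&1/4
\end{array}
\]
\end{lemma}
\begin{proof}
Among the cylinders of length three, only $000$ and $001$ meet
$[0,a]=\tau[0,R]$, and only $111$ and $110$ meet $[1,R]=1+\tau[0,R]$. Hence,
for $B\subset[0,R]$,
\[
 \nu(\tau B)=\tfrac18\bigl(\nu(B)+\nu(B-1)\bigr),\qquad
 \nu(1+\tau B)=\tfrac18\bigl(\nu(B)+\nu(B+1)\bigr).
\]
The choice $B=[0,R]$ gives $\nu[0,a]=\nu[1,R]=1/7$, so $\nu(J)=5/7$. On $J$
both $\mu_0$ and $\mu_1$ equal $\nu$. The choices $B=[0,a]$, $J$, $[1,R]$
give the first three columns. The reflection $x\mapsto R-x$ exchanges
$\mu_0$ and $\mu_1$ and gives the last three.
\end{proof}

Summing over the seven intervals, we obtain
\begin{equation}\label{eq:S}
 S:=-\int_0^R\log p_*\,d\mu_0-\int_0^R\log(1-p_*)\,d\mu_1
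 =\frac{72\log2+18\log3+10\log5}{56}<1.531715 .
\end{equation}

\subsection{A frequency that detects the splitting}
Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:frequency}
There is $\omega>0$ such that
\[
 |1-e(\omega\theta)|>1.788,\qquad
 \bigl|\E\bigl[\one_J(X_\rho)\,e(\omega X_\beta)\bigr]\bigr|>0.049 .
\]
\end{lemma}
\begin{proof}
For $m\in\Z$ put $u_m=\rho^{m+1}/\chi'(\rho)$. For $m\ge0$, the sum of $u_m$
and its two conjugates is the tribonacci number $T_m$, where
$T_0=0$ and $T_1=T_2=1$. The nonreal roots $\rho',\overline{\rho'}$ of
$\chi$ have modulus $\rho^{-1/2}$. Since $\chi$ has discriminant $-44$, we
have $|\chi'(\rho')|^2=44/\chi'(\rho)$. Therefore
\begin{equation}\label{eq:conjugates}
 |u_m-T_m|\le0.52\,\rho^{-m/2}\qquad(m\ge0).
\end{equation}

\emph{The unperturbed product.}
From $u_0=0.3362281\ldots$ we obtain the following bounds.
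\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc}
 m&-2&-1&0&1&2&3&4&5&6&7&8\\ \hline
 \|u_m\|\le&.0994&.1829&.3363&.3816&.1375&.0921&.1521&.0776&.0176&.0570&.0383\\
 |\cos\pi u_m|\ge&.951&.839&.491&.363&.908&.958&.887&.970&.998&.984&.992
\end{array}
\]
The product of the last row exceeds $0.10368$. Also
$\sum_{m\le-3}u_m^2<0.0042$, and $\sum_{m\ge9}\|u_m\|^2<0.0025$
by~\eqref{eq:conjugates}. Using $\cos x\ge1-x^2/2$, we conclude that
\begin{equation}\label{eq:product}
 \prod_{m\in\Z}|\cos\pi u_m|
 >0.10368\Bigl(1-\frac{\pi^2}2\cdot0.0067\Bigr)>0.1002 .
\end{equation}

\emph{Choice of the frequency.}
Choose $n$ so that $\omega=u_n$ satisfies
\[
 \frac1{1+\rho}\le\omega|\theta|\le\frac\rho{1+\rho}.
\]
Then $|1-e(\omega\theta)|\ge2\sin\frac\pi{1+\rho}>1.788$.
By~\eqref{eq:coupling}, $\omega>6\cdot10^6$. Since $T_{27}=4700770$, this
forces $n\ge28$. Also $\omega|\delta|<0.1185$. Write
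$\omega\beta^{-j}=u_{n-j}+\epsilon_j$. From~\eqref{eq:coupling} and the bound
$|\epsilon_j|\le\omega|\delta|\,j\,(1.839)^{-j-1}$ we get
\begin{equation}\label{eq:epsilons}
 \sum_{j\ge1}|\epsilon_j|<0.169,\qquad
 \sum_{j\ge18}|\epsilon_j|<5\cdot10^{-5}.
\end{equation}

\emph{The first seventeen digits.}
Let $\mathcal A$ be the event $\sum_{j\le17}\xi_j\rho^{-j}\in J$. The
remaining digits add at most $\rho^{-17}R<\rho^{-16}$ to this sum. By
Lemma~\ref{lem:short}, applied at the two endpoints of $J$, the events
$\mathcal A$ and $\{X_\rho\in J\}$ differ by probability at most
$2\cdot4^{-5}<0.002$.

For $j\le17$ we have $n-j\ge11$, so~\eqref{eq:conjugates} gives
$\sum_{j\le17}|u_{n-j}-T_{n-j}|<0.07$. By~\eqref{eq:epsilons}, all values of
$\omega\sum_{j\le17}\xi_j\beta^{-j}$ therefore lie in one interval of length
$0.24$ modulo $1$. Hence
\[
 \Bigl|\E\Bigl[\one_{\mathcal A}\,
 e\Bigl(\omega\sum_{j\le17}\xi_j\beta^{-j}\Bigr)\Bigr]\Bigr|
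 \ge\PP(\mathcal A)\cos(0.24\pi)>0.712\cdot0.728 .
\]

\emph{The remaining digits.}
These are independent of the first seventeen, and contribute a factor of
modulus
\[
 \prod_{j\ge18}|\cos\pi(u_{n-j}+\epsilon_j)|
 \ge\prod_{j\ge18}|\cos\pi u_{n-j}|-\pi\sum_{j\ge18}|\epsilon_j|>0.1,
\]
by~\eqref{eq:product} and~\eqref{eq:epsilons}. The expectation in the lemma
thus has modulus at least $0.712\cdot0.728\cdot0.1-0.002>0.049$.
\end{proof}

\subsection{Predicting the first digit}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Put $W=\beta^4X_\beta-(\beta^2+\beta+1)$. Conditionally on the prefixes
$0111$, $0110$, $1000$ and $1001$, the variable $W$ has the law of
\begin{equation}\label{eq:four}
 X_\beta,\qquad X_\beta-1,\qquad X_\beta+\theta,\qquad X_\beta+\theta+1,
\end{equation}
respectively. For the other prefixes of length four that begin with $0$, we
have $W\le(\beta-1)^{-1}-\beta<-1/2$. For the others that begin with $1$, we
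have $W\ge\theta+\beta>3/2$.

Let $p:\R\to[0,1]$ be a Borel function equal to $1$ on $(-\infty,-1/2]$ and
to $0$ on $[3/2,\infty)$. Put $\phi_0=-\log p$ and $\phi_1=-\log(1-p)$.
Conditional entropy is at most the logarithmic loss of any prediction, so
$H(\xi_1\mid X_\beta)\le\E\phi_{\xi_1}(W)$. This gives
\begin{equation}\label{eq:loss}
 16\,H(\xi_1\mid X_\beta)\le
 \E\bigl[\phi_0(X_\beta)+\phi_0(X_\beta-1)
 +\phi_1(X_\beta+\theta)+\phi_1(X_\beta+\theta+1)\bigr].
\end{equation}
By~\eqref{eq:coupling}, each argument in~\eqref{eq:four} is within $10^{-7}$
of its value at $\beta=\rho$. Since $2\cdot10^{-7}<\rho^{-25}$,
Lemma~\ref{lem:short} shows that a given argument crosses a given point,
when $\rho$ is replaced by $\beta$, with probability at most $w=4^{-8}$.

\emph{The step function.}
Lengthen the first and last intervals of Lemma~\ref{lem:masses} outward by
$10^{-7}$. Extend $p_*$ by $1$ to the left of the seven intervals and by $0$
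to their right. Take first $p=p_*$. At $\beta=\rho$, the right side
of~\eqref{eq:loss} is at most $S+2w\log\frac43$. The function $\phi_0$ on
$(-\infty,R+10^{-7}]$ and the function $\phi_1$ on $[-10^{-7},\infty)$ are
monotone step functions of total variation $\log4$, and their arguments stay
in these ranges. Passing from $\rho$ to $\beta$ therefore changes each of
the four expectations by at most $w\log4$. So the right side
of~\eqref{eq:loss} is less than $S+7w$.

\emph{The oscillating correction.}
Take $\omega$ from Lemma~\ref{lem:frequency} and put
$A=\E[\one_J(X_\rho)e(\omega X_\beta)]$. Choose $\psi\in\R$ so that
$e(\psi)(1-e(\omega\theta))A$ is real and positive. With $s=0.06$, define
\[
 F(x)=\one_J(x)\cos2\pi(\omega x+\psi),\qquad p=p_*+\tfrac12sF .
\]
Thus $p=(1+sF)/2$ on $J$, and $p=p_*$ elsewhere. For $|y|\le s$ one has
$-\log(1+y)\le-y+s^2/(2(1-s))$. Replacing $p_*$ by $p$ therefore increases
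$\phi_0$ and $\phi_1$ by at most
\[
 -sF+\frac{s^2}{2(1-s)}\one_J
 \qquad\text{and}\qquad
 sF+\frac{s^2}{2(1-s)}\one_J,
\]
respectively.

In these corrections, evaluate each indicator $\one_J$ at the corresponding
argument for $\beta=\rho$, and leave the cosines unchanged. Each of the four
indicators changes with probability at most $2w$. The total error is at most
$8w\bigl(s+s^2/(2(1-s))\bigr)<w$. Almost surely
$\one_J(X_\rho\pm1)=0$, so only the first and third arguments
in~\eqref{eq:four} contribute. Their contribution is
\[
 -s\re\bigl(e(\psi)(1-e(\omega\theta))A\bigr)+\frac{s^2}{1-s}\,\nu(J)
 <-0.06\cdot1.788\cdot0.049+\frac{0.0036}{0.94}\cdot\frac57<-0.00252 .
\]
Combining this with~\eqref{eq:S} and~\eqref{eq:loss} gives
\[
 16\,H(\xi_1\mid X_\beta)<1.531715+8w-0.00252<1.52932 .
\]
Finally $\log\beta<0.609378$, so~\eqref{eq:feng-hu} yields
\[
 d(\beta)>\frac{0.693147-0.095583}{0.609378}>0.9806 .\qedhere
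\]
\end{proof}

Without the oscillating correction, the same calculation gives only
$d(\beta)>0.9803$, which is below $d(\rho)$. The strict inequality comes
from the frequency $\omega$.

\section{Completing the determination of the minimum}\label{sec:minimum}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
Theorem~\ref{thm:window}, Theorem~\ref{thm:known}(iv) and~(v), and $d(2)=1$
give
\begin{equation}\label{eq:upper-range}
 d(\beta)>d(\rho)\qquad(\sqrt2<\beta\le2,\ \beta\ne\rho).
\end{equation}
Let $1<\beta\le\sqrt2$, and choose $j\ge1$ with
$\gamma=\beta^{2^j}\in(\sqrt2,2]$. By Lemma~\ref{lem:compact},
$d(\beta)\ge d(\gamma)$. If $\gamma\ne\rho$, then~\eqref{eq:upper-range}
applies. If $\gamma=\rho$, the same lemma gives $d(\beta)\ge d(\sqrt\rho)$,
and we show that $d(\sqrt\rho)=1$.

The polynomial $\chi$ has the simple root $3$ modulo $7$. By Hensel's lemma,
$\Q(\rho)$ embeds in $\Q_7$ with $\rho\equiv3$. Since $3$ is not a square
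modulo $7$, we have $\sqrt\rho\notin\Q(\rho)$. The value of a finite word in
base $\sqrt\rho$ therefore determines the contributions of its even and of
its odd positions separately. It follows that
\[
 h_{\sqrt\rho}=h_\rho=d(\rho)\log\rho>\log\sqrt\rho ,
\]
and Theorem~\ref{thm:known}(ii) gives $d(\sqrt\rho)=1$. Thus $\rho$ is the
unique minimum point.

For the last assertion, the set
$\{\beta\in\mathcal E_{0.01}:|\beta-\rho|\ge10^{-8}\}$ is compact by
Lemma~\ref{lem:compact}. If it is nonempty, the lower semicontinuous
function $d$ attains a minimum on it, and this minimum exceeds $d(\rho)$.
Every other $\beta\ne\rho$ has $d(\beta)>0.9806$, by
Theorem~\ref{thm:window} or by the definition of $\mathcal E_{0.01}$.
\end{proof}

\section{The remaining question}\label{sec:remaining}

Theorem~\ref{thm:minimum} gives a gap above the smallest dimension, but not
its width. The constant $0.9806$ is only a lower bound near $\rho$, and we
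have not tried to optimize it.

\begin{question}
What is $\inf_{\beta\ne\rho}d(\beta)$, and is it attained at a Pisot number?
\end{question}

Theorem~\ref{thm:jump} does not show that the infimum is attained. It allows
a sequence of bases to converge to $\beta_0$ while their dimensions decrease
to a limit above $d(\beta_0)$. Nor does it bound the rank of
$\mathcal E_\varepsilon$ independently of $\varepsilon$.

\section*{Proofs and computation}
Theorems~\ref{thm:window} and~\ref{thm:jump} use no computer-assisted result.
The decimals in Section~\ref{sec:window} are values of elementary functions
at the displayed arguments and can be checked with a calculator.
Theorem~\ref{thm:minimum} also depends on the published computation of Feng
and Feng, through Theorem~\ref{thm:known}(v). We have not repeated that
computation and give no substitute for it.

\end{document}
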